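\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\F{\mathcal{F}}
\def\se{\subseteq}

\title{Counting $r$-graphs with forbidden edge counts by an injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many $r$-graphs on $n$ vertices have no $k$ vertices spanning a number of edges from a given list $L$? Balogh, Clemen and Mattos proved that there are at most $2^{2kn^{r-1}+n^{r-1}\log n}$, provided that $L$ contains one of every three consecutive edge counts. They deduced that there are $n^{\Theta(n^2)}$ $3$-graphs in which no four vertices span exactly one or four edges.

We give a short proof of their theorem, with the stronger bound $(2^{k-r-1}n)^{\binom{n-1}{r-1}}$. The proof shows directly that each such $r$-graph is determined by a small subgraph. It uses no induction and no outside result.
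\end{abstract}

\section{Introduction}

\subsection{History}
An $r$-graph on $[n]:=\{1,\ldots,n\}$ is a family of $r$-subsets of $[n]$, called edges. The enumeration of $r$-graphs avoiding given configurations has a long history. Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} treated cliques in graphs, Pr\"omel and Steger~\cite{PS} treated induced subgraphs, and Dotson and Nagle~\cite{DN} treated arbitrary families of induced $r$-graphs. The last result gives the logarithm of the count up to an error of $o(n^r)$. When the error is all that remains, a theorem of Terry~\cite{Terry} bounds the logarithm by $n^{r-\varepsilon}$, but does not identify its order.

One such case arises from Tur\'an's tetrahedron problem. Write $K_4^3$ and $E_1$ for the $3$-graphs on four vertices with four edges and one edge, respectively. Razborov~\cite{Raz} proved that the largest density of an induced $\{K_4^3,E_1\}$-free $3$-graph is $5/9+o(1)$. As reported in~\cite{BCM}, Balogh and Mubayi bounded the number of these $3$-graphs by $2^{O(n^{8/3})}$ using hypergraph containers~\cite{BMS,ST}. Balogh, Clemen and Mattos~\cite{BCM} then found the correct order of the exponent, as a consequence of a general theorem on forbidden edge counts.

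Their proof of the general theorem, the only one we know of, has four steps. An induction bounds the number of solutions of a constraint satisfaction problem. This is converted into a bound on the number of ways to choose the edges through a fixed $(r-1)$-set. A recursion then relates the corresponding quantities for $a$-sets and $(a+1)$-sets, and a second induction solves the recursion. See Lemmas~3.1--3.3 and Corollary~3.4 in~\cite{BCM}.

\subsection{Our results}
We replace these four steps by one injection. We first state the two consequences for $3$-graphs that we recover. All hypergraphs are labelled, and $\log$ denotes the binary logarithm.

\begin{theorem}[{\cite[Theorem 1.2]{BCM}}]\label{thm:K4}
There are $2^{\Theta(n^2\log n)}$ induced $\{K_4^3,E_1\}$-free $3$-graphs on $[n]$.
\end{theorem}

We keep the terminology of~\cite{BCM}. Given a \emph{list} $L\se\{0,1,\ldots,\binom kr\}$, an $r$-graph is \emph{$(L,k)$-free} if the number of edges spanned by any $k$ of its vertices lies outside $L$. The number of such $r$-graphs on $[n]$ is $f(n,r,k,L)$. Thus Theorem~\ref{thm:K4} is the case $L=\{1,4\}$ of the next statement.

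\begin{theorem}[{\cite[Theorem 1.3$(f)$]{BCM}}]\label{thm:lists}
If $L$ or $\{4-i:i\in L\}$ is one of $\{1,4\}$, $\{2\}$, $\{2,3\}$, $\{2,4\}$ and $\{2,3,4\}$, then $f(n,3,4,L)=2^{\Theta(n^2\log n)}$.
\end{theorem}

The other lists for $r=3$ and $k=4$ are handled in~\cite{BCM} without the general theorem, and we do not revisit them.

A list is \emph{$3$-good} if it contains at least one of $t$, $t+1$ and $t+2$ for every integer $t$ with $0\le t\le\binom kr-2$. The following is the main theorem of~\cite{BCM}, in a stronger form.

\begin{theorem}\label{thm:main}
For all integers $n\ge k>r\ge2$ and every $3$-good list $L\se\{0,1,\ldots,\binom kr\}$,
\[
f(n,r,k,L)\le\big(2^{k-r-1}n\big)^{\binom{n-1}{r-1}}.
\]
\end{theorem}

Since $\binom{n-1}{r-1}\le n^{r-1}/(r-1)!$, this implies the bound $2^{2kn^{r-1}+n^{r-1}\log n}$ of~\cite[Theorem~1.4]{BCM} for the whole range of parameters.

To prove Theorem~\ref{thm:main}, we order the $r$-sets and split them into $\binom{n-1}{r-1}$ blocks. From each block we keep the last edge whose presence is not forced by the earlier $r$-sets. These edges, together with the edges meeting $k-r-1$ fixed vertices, turn out to determine the $r$-graph.

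We use $3$-goodness as in~\cite[Lemma~3.3]{BCM}: inside a $k$-set, everything is held fixed except two $r$-sets that share $r-1$ vertices. The blocks and the $k-r-1$ extra vertices are also implicit in the argument of~\cite{BCM}. The idea of describing a set by a single element comes from the theory of VC-dimension. Indeed, the constraint satisfaction lemma of~\cite{BCM} is an instance of the Sauer--Shelah lemma~\cite{Sauer,Shelah} in dimension one. Ben-David~\cite{BD} gave one-element encodings in that dimension, and Anstee, R\'onyai and Sali~\cite{ARS} proved the Sauer--Shelah lemma using an order on the ground set. We need none of these results. What is new here is an encoding of the whole $r$-graph at once, whose injectivity is checked by comparing three $r$-graphs on one $k$-set.

Section~\ref{sec:sharp} contains a lower bound. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and does not depend on any other proof in the paper. Theorems~\ref{thm:K4} and~\ref{thm:lists} are deduced in Section~\ref{sec:three}.

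\section{Sharpness discussion of Theorem~\ref{thm:main}}\label{sec:sharp}

For fixed $r$ and $k=r+1$, the order $n^{r-1}\log n$ of the exponent cannot be lowered~\cite[Lemma~2.1]{BCM}. We give a partite version of the usual greedy argument, which will also serve in Section~\ref{sec:three}.

Let $r\ge2$, $n\ge 2r-1$ and $m:=\lfloor n/(2r-1)\rfloor$. Partition $[n]$ into classes $V_1,\ldots,V_r$ with $|V_1|=\cdots=|V_{r-1}|=m$, so that $|V_r|\ge rm$. An $r$-set is \emph{transversal} if it meets every class. Let $\mathcal M(n,r)$ consist of the $r$-graphs in which all edges are transversal and no two edges share $r-1$ vertices.

\begin{lemma}\label{lem:lower}
We have $|\mathcal M(n,r)|\ge m^{m^{r-1}}$.
\end{lemma}

\begin{proof}
Go through the $m^{r-1}$ tuples in $V_1\times\cdots\times V_{r-1}$, and extend each to an edge by a vertex of $V_r$. At each tuple, avoid the vertices already given to tuples that differ from it in exactly one coordinate. This excludes at most $(r-1)m$ vertices and leaves at least $m$. Different sequences of choices give different members of $\mathcal M(n,r)$.
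\end{proof}

In a member of $\mathcal M(n,r)$, any $r+1$ vertices span at most one edge. Hence, for fixed $r$,
\begin{equation}\label{eq:lower}
f(n,r,r+1,L)\ge|\mathcal M(n,r)|\ge 2^{\Omega(n^{r-1}\log n)}\qquad\text{whenever } 0,1\notin L.
\end{equation}
This applies, for instance, to the $3$-good list $\{2,3,\ldots,r+1\}$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $\F$ for the family of $(L,k)$-free $r$-graphs on $[n]$, and put $s:=k-r-1\ge0$, with $[0]=\emptyset$. Order the $r$-subsets of $[n]$ by increasing sum of elements, breaking ties in any fixed way. They are partitioned into the $\binom{n-1}{r-1}$ \emph{blocks}
\[
B_A:=\big\{A\cup\{i\}:1\le i<\min A\big\},\qquad A\se\{2,\ldots,n\},\quad |A|=r-1.
\]
An edge $e$ of $G\in\F$ is \emph{optional in $G$} if some member of $\F$ omits $e$ and agrees with $G$ on all $r$-sets before $e$. Let $\Phi(G)\se G$ consist of
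\begin{itemize}
\item the edges of $G$ that meet $[s]$, and
\item the last optional edge of $G$ in each block that contains one.
\end{itemize}

\begin{lemma}\label{lem:inj}
The map $\Phi$ is injective on $\F$.
\end{lemma}

\begin{proof}
Suppose that $\Phi(G)=\Phi(H)$ for distinct $G,H\in\F$. Let $e=A\cup\{i\}\in B_A$ be the first $r$-set on which $G$ and $H$ differ, say $e\in H\setminus G$. Then $e$ is optional in $H$, as $G$ shows. However, $e\notin\Phi(H)$, because $\Phi(H)=\Phi(G)\se G$. So $i>s$, and the last optional edge of $H$ in $B_A$ is $e'=A\cup\{j\}$ for some $j>i$. As $e'$ lies in $\Phi(H)=\Phi(G)$ and misses $[s]$, it is an optional edge of $G$ too. Choose $G'\in\F$ that omits $e'$ and agrees with $G$ before $e'$.

We have $s<i<j<\min A$, so $K:=[s]\cup\{i,j\}\cup A$ is a $k$-set. In an $r$-subset of $K$ other than $e'$, the least element is at most $i$, and the sum of the other elements is at most the sum of $A$. Only $e$ gives equality in both. Thus every $r$-subset of $K$ other than $e$ and $e'$ comes before $e$, where $G'$, $G$ and $H$ all agree.

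Of the two sets $e$ and $e'$, the $r$-graph $G'$ contains neither, $G$ contains only $e'$, and $H$ contains both. So $K$ spans $t$, $t+1$ and $t+2$ edges in $G'$, $G$ and $H$, respectively, for some $t$. One of these numbers is in $L$, a contradiction.
\end{proof}

It remains to count the possible values of $\Phi(G)$. The block $B_A$ has $\min A-1$ members, at most $s$ of which meet $[s]$. The set $\Phi(G)\cap B_A$ consists of some of the latter and at most one other member. This leaves at most $2^s\min A$ possibilities for it, so Lemma~\ref{lem:inj} gives
\begin{equation}\label{eq:product}
|\F|\le\prod_A\big(2^s\min A\big)\le(2^sn)^{\binom{n-1}{r-1}}.
\end{equation}
Theorem~\ref{thm:main} follows. \qed

\section{Proof of Theorems~\ref{thm:K4} and~\ref{thm:lists}}\label{sec:three}

It suffices to prove Theorem~\ref{thm:lists}. Each list there contains $2$ or equals $\{1,4\}$ or $\{0,3\}$. It is therefore $3$-good, and Theorem~\ref{thm:main} gives the upper bound. Taking complements of $3$-graphs replaces $L$ by $\{4-i:i\in L\}$ and preserves the count. By~\eqref{eq:lower}, the only lower bound left to prove is the one for $L=\{1,4\}$.

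For this we use the construction from~\cite{BCM}, on the classes $V_1,V_2,V_3$ of Section~\ref{sec:sharp}. Let $T$ be Tur\'an's $3$-graph on these classes. Its edges are the transversal triples and the triples with two vertices in $V_i$ and one in $V_{i+1}$, for $i$ modulo $3$. Take $M\in\mathcal M(n,3)$ and a $4$-set $K$.

If $K$ misses a class, then it contains no edge of $M$. In $T\setminus M$ it spans no edge if it lies in one class, $0$ or $3$ edges if it splits as $3+1$, and $2$ edges if it splits as $2+2$. If $K$ meets all three classes, then it spans $3$ edges of $T$ and at most one edge of $M$, hence $2$ or $3$ edges of $T\setminus M$.

So $T\setminus M$ is $(\{1,4\},4)$-free. Since $M\se T$, different choices of $M$ give different $3$-graphs. With $m=\lfloor n/5\rfloor$, Lemma~\ref{lem:lower} yields $f(n,3,4,\{1,4\})\ge m^{m^2}=2^{\Omega(n^2\log n)}$. \qed

\section{Concluding Remarks}

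For $r=3$ and $k=4$, the product in~\eqref{eq:product} is
\[
\prod_{2\le a<b\le n}a=\prod_{\ell=1}^{n-1}\ell!\,.
\]
The injection therefore also gives the refined bound stated in the concluding remarks of~\cite{BCM}.

The list $L$ enters the proof of Theorem~\ref{thm:main} only in the last sentence of the proof of Lemma~\ref{lem:inj}. Hence~\eqref{eq:product} holds for every family of $r$-graphs on $[n]$ whose members do not realise three consecutive edge counts on any one $k$-set. In particular, each $k$-set may have its own $3$-good list, and the family need not be closed under isomorphism.

\begin{thebibliography}{99}

\bibitem{ARS} R.~P. Anstee, L.~R\'onyai and A.~Sali. Shattering news. \emph{Graphs Combin.} 18 (2002), 59--73.

\bibitem{BCM} J.~Balogh, F.~C. Clemen and L.~Mattos. Counting $r$-graphs without forbidden configurations. arXiv:2107.14798, 2021. Statement numbers refer to the arXiv version.

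\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{BD} S.~Ben-David. 2 notes on classes with Vapnik--Chervonenkis dimension 1. arXiv:1507.05307, 2015.

\bibitem{DN} R.~Dotson and B.~Nagle. Hereditary properties of hypergraphs. \emph{J. Combin. Theory Ser. B} 99 (2009), 460--473.

\bibitem{EKR} P.~Erd\H{o}s, D.~J. Kleitman and B.~L. Rothschild. Asymptotic enumeration of $K_n$-free graphs. In \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Tomo II}, 19--27, 1976.

\bibitem{PS} H.~J. Pr\"omel and A.~Steger. Excluding induced subgraphs III: a general asymptotic. \emph{Random Structures Algorithms} 3 (1992), 19--31.

\bibitem{Raz} A.~A. Razborov. On $3$-hypergraphs with forbidden $4$-vertex configurations. \emph{SIAM J. Discrete Math.} 24 (2010), 946--963.

\bibitem{Sauer} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

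\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.} 201 (2015), 925--992.

\bibitem{Shelah} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.} 41 (1972), 247--261.

\bibitem{Terry} C.~Terry. $\mathrm{VC}_\ell$-dimension and the jump to the fastest speed of a hereditary $\mathcal L$-property. arXiv:1701.00470, 2017.

\end{thebibliography}
\end{document}
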